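\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{theostar}{Theorem}
\renewcommand{\thetheostar}{\Alph{theostar}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cO}{\mathcal O}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{On diffuse groups and the Seifert--Weber space}
\author{Claude}
\date{Autonomous unpublished manuscript}

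\begin{document}

\begin{abstract}
Dunfield showed by computer, in an appendix to a paper of Kionke and Raimbault, that a diffuse group need not be left-orderable. We give a short proof by hand: the fundamental group of the Seifert--Weber dodecahedral space is an example. We also shorten the proof that lattices in rank one Lie groups are virtually diffuse.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ be a finite subset of a group $\Gamma$. A point $a\in A$ is \emph{extremal} if the only $g\in\Gamma$ for which $ga$ and $g^{-1}a$ both lie in $A$ is $g=1$. The group is \emph{diffuse} if all its non-empty finite subsets have such a point. The notion is due to B.~Bowditch \cite{Bow00}, and it sits between two older ones:
\[
\text{left-orderable}\implies\text{diffuse}\implies\text{unique products}.
\]
For amenable groups the first arrow can be reversed, by a theorem of P.~Linnell and D.~Witte Morris \cite{LWM}. That it cannot be reversed in general was proved by N.~Dunfield in the appendix to the paper \cite{KR} of S.~Kionke and J.~Raimbault.\footnote{Numbered references to \cite{KR} are to the arXiv version of November 2014.} Our main purpose is to give a simple proof of this result. We also simplify the principal result of \cite{KR} on hyperbolic spaces. In both proofs diffuseness comes from the convexity of an explicit function.

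\subsection{Results}

\subsubsection{A diffuse group without left orders}
The Seifert--Weber space \cite{WS} is the closed orientable hyperbolic three--manifold obtained from a dodecahedron by gluing opposite faces with $3/10$ of a turn.

\begin{theostar}\label{thmA}
The fundamental group of the Seifert--Weber space is diffuse and is not left-orderable. In particular, there is a finitely presented hyperbolic group which is diffuse but not left-orderable.
\end{theostar}

The second sentence is \cite[Theorem 2.2]{KR}. Dunfield's example is also a closed arithmetic hyperbolic three--manifold, but it is a different one, about which we prove nothing. His argument uses a computer three times: to match an arithmetic with a topological description of the manifold, to examine $925$ possible traces, and to find $23$ relations which rule out all orders. Here the group is generated by twelve matrices given by one formula. Diffuseness comes down to seven values of one parameter, and non-orderability to two cases.

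The general plan is Dunfield's, including the use of a congruence condition and of the real places to exclude small traces. Ruling out orders through the signs of a few elements is a standard method, see \cite{CD,DPT}. The gain comes from a trace criterion for diffuseness (Lemma \ref{trace_crit}) and from the symmetry of the example. The Seifert--Weber space and its arithmetic nature are classical; an account is given by F.~Lin and M.~Lipnowski \cite{LL}, who prove that it is an $L$-space. The absence of left orders is therefore predicted by the conjecture of Boyer, Gordon and Watson \cite{BGW}, but we have not found a proof of it in the literature.

\subsubsection{Groups of rank one}
An action of a group on a set is \emph{diffuse} if every finite subset $A$ with $|A|\ge2$ contains two points $x$ with the property that $gx,g^{-1}x\in A$ implies $gx=x$.

\begin{theostar}\label{thmB}
Let $G$ be one of the matrix groups $\SO(n,1)$, $\SU(n,1)$, $\Sp(n,1)$, $F_4^{-20}$ and let $X$ be its symmetric space. Let $\Gamma\le G$ be a lattice or, more generally, a geometrically finite subgroup whose parabolic elements have only roots of unity as eigenvalues. Then some subgroup of finite index in $\Gamma$ is diffuse and acts diffusely on $X$.
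\end{theostar}

For the three classical families this is \cite[Theorem 4.8]{KR} together with its corollary on lattices; non-uniform lattices in $F_4^{-20}$ were left open there. The cocompact case goes back to T.~Delzant \cite{Del} and Bowditch \cite{Bow00}, so the point is to deal with unipotent elements. In \cite{KR} this is done by a matrix computation extending one of M.~Phillips \cite{Phi}. We replace it by the remark that, in horospherical coordinates, $x$ is the midpoint of $gx$ and $g^{-1}x$.

The two theorems are proved independently of each other, and no result of \cite{KR} is used. We do not discuss the results of that paper on flat manifolds and on general three--manifolds.

\section{A trace criterion}

\begin{lemma}\label{trace_crit}
Let $\Gamma$ be a subgroup of $\SL_2(\CC)$ which does not contain $-1$. If $|\tr g|\ge2$ for all $g\in\Gamma$, then $\Gamma$ is diffuse.
\end{lemma}

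\begin{proof}
Let $\|\cdot\|$ be the Hilbert--Schmidt norm on $M_2(\CC)$. Given a non-empty finite set $A\subset\Gamma$, choose $a\in A$ of largest norm, and suppose that $ga,g^{-1}a\in A$. Since $g+g^{-1}$ is the scalar $\tr g$, the parallelogram law gives
\[
4\|a\|^2\ \ge\ 2\|ga\|^2+2\|g^{-1}a\|^2\ =\ |\tr g|^2\,\|a\|^2+\|ga-g^{-1}a\|^2 .
\]
Hence $g=g^{-1}$. So $2g=\tr g$ is scalar, and $g=1$.
\end{proof}

\begin{remark}
For an element with translation length $\ell$ and rotation angle $\theta$, the condition $|\tr g|\ge2$ reads $\cosh\ell\ge2-\cos\theta$. This is less restrictive than Bowditch's condition $\cosh\ell\ge3$ \cite[Theorem 5.3]{Bow00} and than the condition $\cosh\ell\ge1+\sqrt{2-2\cos\theta}$ of \cite[Proposition 4.5]{KR}.\footnote{In the version cited, the latter condition is also said to be necessary for the inequality \eqref{star} of Section \ref{rankone}. Since $\|a\|^2=2\cosh d(o,ao)$, where $o\in\HH^3$ is the point fixed by $\SU(2)$, the computation above shows that it is not. The first displayed inequality in the proof of necessity points in the wrong direction.}
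\end{remark}

\section{The Seifert--Weber space}

\subsection{The group}

Let $\ph=(1+\sqrt5)/2$ and $R=\ZZ[\ph]$, and denote by $x\mapsto x'$ the non-trivial automorphism of $\QQ(\sqrt5)$. We realize Hamilton's quaternions inside $M_2(\CC)$ in the usual way. Thus $1,\mathbf i,\mathbf j,\mathbf k$ is a basis of $M_2(\CC)$, and the matrix with coordinates $z_0,\dots,z_3$ has determinant $z_0^2+\dots+z_3^2$ and trace $2z_0$.

Let $V$ be the set of the twelve unit vectors proportional to cyclic permutations of $(0,\pm1,\pm\ph)$, regarded as pure quaternions. They are the vertices of a regular icosahedron, and adjacent vertices have inner product $1/\sqrt5$. For $v\in V$ put
\[
\rho_v=\cos\frac\pi5+v\sin\frac\pi5 .
\]
This matrix has trace $\ph$, and its coordinates lie in $\QQ(\sqrt5)$ because $\sin(\pi/5)=\sqrt{1+\ph^2}/(2\ph)$. Conjugation by $\rho_v$ rotates the icosahedron by $2\pi/5$ about $v$. The $\rho_v$ generate the binary icosahedral group $B\subset\SU(2)$, whose traces $0,\pm1,\pm2,\pm\ph^{\pm1}$ all lie in $R$.

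Now put $\Delta=1-4\ph<0$ and $\eta=(\ph^3+\sqrt\Delta)/2$, so that
\begin{equation}\label{eta}
\eta^2-\ph^3\eta+\ph^4-1=0 ,
\end{equation}
and define
\[
\gamma_v=\eta\rho_v-\ph^2\qquad(v\in V).
\]
Equation \eqref{eta} says precisely that $\det\gamma_v=1$. Taking adjugates gives $\gamma_v^{-1}=\gamma_{-v}$, and conjugation by $B$ permutes the $\gamma_v$ as it permutes the vertices. Throughout this section $\Gamma$ is the subgroup of $\SL_2(\CC)$ generated by the $\gamma_v$.

\begin{prop}\label{ident}
The image of $\Gamma$ in $\PSL_2(\CC)$ is the fundamental group of the Seifert--Weber space.
\end{prop}

\begin{proof}
Let $D\subset\HH^3$ be the regular dodecahedron with dihedral angles $2\pi/5$, placed so that $B$ preserves it. The lines through the centres of opposite faces are then the axes of the $\rho_v$. Let $r$ be the inradius of $D$. In the hyperboloid model the unit normals to adjacent faces have inner product
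\[
\frac{\cosh^2r}{\sqrt5}-\sinh^2r=-\cos\frac{2\pi}5,
\]
whence $\cosh^2r=\ph+3/4$. The fundamental group of the Seifert--Weber space is generated by the face pairings of $D$ (see \cite{WS} or \cite[Chapters 10 and 11]{Rat}). These are the screw motions along the six axes with translation length $2r$ and angle $3\pi/5$, all of the same handedness.

The matrix $\gamma_v$ commutes with $\rho_v$, and
\[
-\tr\gamma_v=2\ph^2-\ph\eta=\frac{2+\ph-\ph\sqrt\Delta}2=2\cosh\Bigl(r\pm\frac{3\pi i}{10}\Bigr),
\]
where the sign depends only on the choice of $\sqrt\Delta$. So the $\gamma_v$ are exactly these screw motions.
\end{proof}

\subsection{Traces}

\begin{prop}\label{traces}
Every $g\in\Gamma$ satisfies $\tr g=2$ or $|\tr g|>2$.
\end{prop}

\begin{proof}
We first find a congruence for $\tau=\tr g$. Let $\cO$ be the ring spanned by $B$ over $R[\eta]$. The determinant maps $\cO$ to $R[\eta]$, since it is a quadratic form whose coefficients on the spanning set $B$ are $1$ and the traces $\tr(b_1^{-1}b_2)$. By \eqref{eta} we have $1+\ph^2=\ph^{-1}(\ph^4-1)\in\eta R[\eta]$. Hence every $\gamma_v$ lies in $1+\eta\cO$, and so does $g$. Writing $g=1+\eta x$ and expanding $\det g=1$, we get
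\[
\tau=2-\eta^2\det x\ \in\ 2+\eta^2R[\eta].
\]
The number $3-\ph=\sqrt5\,\ph^{-1}$ has square zero modulo $5$, and $\ph^3(3-\ph)=\ph^4-1$. So $\eta\mapsto3-\ph$ defines a homomorphism of $R$-algebras $R[\eta]\to R/5R$ which kills $\eta^2$. If $\tau=m+n\eta$ with $m,n\in R$, it follows that $m\equiv2-n(3-\ph)$ modulo $5R$. With $p=2m+n\ph^3$ this becomes
\begin{equation}\label{cong}
\tau=\frac{p+n\sqrt\Delta}2,\qquad p\equiv4+n(4\ph-5)\pmod{10R}.
\end{equation}

Next we bound $p$ and $n$. As $\Delta'=4\ph-3>0$, the field $K=\QQ(\ph,\eta)$ has two real embeddings, which send $\tau$ to $(p'\pm n'\sqrt{\Delta'})/2$. The coordinates of $g$ lie in $K$ and their squares add up to $1$, so both these numbers lie in $[-2,2]$. Assume now that $|\tau|\le2$. Then
\begin{equation}\label{bounds}
p^2+(4\ph-1)n^2\le16,\qquad|p'|+|n'|\sqrt{4\ph-3}\le4 .
\end{equation}
In particular $|n|<1.8$ and $|n'|<2.2$, so $|nn'|<4$. Since $2$ and $3$ are inert in $R$, the element $n$ is zero or a unit $\pm\ph^k$, and the same bounds give $|k|\le1$. Write $p=\alpha+\beta\ph$ with $\alpha,\beta\in\ZZ$. We have $|p|,|p'|\le4$. As $\alpha$ lies between $p$ and $p'$, and $\beta=(p-p')/\sqrt5$, we obtain $|\alpha|\le4$ and $|\beta|\le3$.

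For the seven possible values of $n$, the congruence \eqref{cong} gives
\[
\begin{array}{c|ccccc}
n&0&\pm1&\pm\ph^{-1}&\ph&-\ph\\ \hline
p \bmod 10R&4&4\pm(4\ph-5)&4\pm(9-5\ph)&-2-\ph&\ph
\end{array}
\]
The values $n=\pm1$ and $n=\pm\ph^{-1}$ are incompatible with $|\beta|\le3$. In the other columns $p$ must be equal to the entry shown. If $n=\pm\ph$, then $|p|\ge\ph$ and $p^2+(4\ph-1)n^2\ge4\ph^3>16$, contradicting \eqref{bounds}. So $n=0$ and $p=4$, that is, $\tau=2$.
\end{proof}

\begin{remark}
If $v$ and $w$ are distinct and neither adjacent nor antipodal, then $\gamma_v\gamma_w$ has trace $(\ph-\ph\sqrt\Delta)/2$ and translation length $1.74\ldots$. This is just below Bowditch's bound $2\log(1+\sqrt2)=1.76\ldots$, so the criterion used by Dunfield does not apply to $\Gamma$.
\end{remark}

\subsection{Orders}

We need only one relation, together with its images under $B$.

\begin{lemma}\label{relation}
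Let $u\in V$ and let $w_j$, $j\in\ZZ/5\ZZ$, be its neighbours in counterclockwise order, so that $\rho_uw_j\rho_u^{-1}=w_{j+1}$. Then
\[
\gamma_{w_0}\gamma_{w_2}\gamma_{w_4}\gamma_{w_1}\gamma_{w_3}=1 .
\]
\end{lemma}

\begin{proof}
Put $\sigma=\rho_u^2$. Then $\sigma^5=1$, and the product in question is $(\gamma_{w_0}\sigma)^5$. We have $\tr\sigma=\ph^{-1}$ and
\[
\tr(\rho_{w_0}\sigma)=2\cos\frac\pi5\cos\frac{2\pi}5-\frac2{\sqrt5}\sin\frac\pi5\sin\frac{2\pi}5=0 .
\]
Therefore $\tr(\gamma_{w_0}\sigma)=-\ph=2\cos(4\pi/5)$, and $\gamma_{w_0}\sigma$ has order five.
\end{proof}

\begin{prop}\label{orders}
The group $\Gamma$ is not left-orderable.
\end{prop}

\begin{proof}
Suppose that $<$ is a left-invariant total order, so that $xy>x$ if and only if $y>1$. No $\gamma_v$ is trivial. Let $\eps(v)=\pm1$ be its sign, and let $s(u)$ be the sum of $\eps$ over the neighbours of $u$. Both $\eps$ and $s$ are odd functions on $V$. Two distinct vertices have exactly two common neighbours, unless they are antipodal, in which case they have none. Hence
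\[
\sum_{u\in V}s(u)^2=60+2\sum_{v\in V}\eps(v)\sum_{w\ne\pm v}\eps(w)=60 .
\]
So there is a vertex $u$ with $s(u)\ge3$, and Lemma \ref{relation} excludes $s(u)=5$. Thus exactly one neighbour of $u$ is negative, and we call it $w_0$.

Write $x_j=\gamma_{w_j}$ and $f=\gamma_u$. The neighbours of $w_j$, in counterclockwise order, are $w_{j+1},u,w_{j+4},-w_{j+2},-w_{j+3}$. Applying Lemma \ref{relation} at $u$ and at $w_j$ we get
\[
x_0x_2x_4x_1x_3=1,\qquad x_{j+1}x_{j+4}=x_{j+2}f^{-1}x_{j+3}.
\]
In terms of the five positive elements $(a,b,c,d,e)=(x_2,x_4,x_1,x_3,x_0^{-1})$, these six relations are
\begin{align}
e&=abcd, & c&=feba, & b&=dcef, \label{row1}\\
cb&=af^{-1}d, & be&=fd^{-1}a, & ec&=da^{-1}f. \label{row2}
\end{align}

If $f<1$, then $e=abcd$, $a=df^{-1}be$ and $d=ecf^{-1}a$ give $e>a>d>e$, which is absurd.

If $f>1$, then \eqref{row1} gives $a<e$, $f<c$ and $d<b$. These inequalities, the relations \eqref{row2} and the positivity of the six letters are invariant under the permutation $(a\,f\,d)(e\,c\,b)$. We may therefore assume that $a\le d$ and $a\le f$. Since $d^{-1}a\le1$,
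\[
d<b<be=fd^{-1}a\le f .
\]
It follows that $f^{-1}d<1$, and so
\[
f<c<cb=af^{-1}d<a .
\]
This contradicts $a\le f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Proposition \ref{traces} shows that $-1\notin\Gamma$, so by Proposition \ref{ident} the group $\Gamma$ is isomorphic to the fundamental group of the Seifert--Weber space. It is diffuse by Proposition \ref{traces} and Lemma \ref{trace_crit}, and it is not left-orderable by Proposition \ref{orders}. The fundamental group of a closed hyperbolic manifold is finitely presented and word-hyperbolic.
\end{proof}

\section{Discrete subgroups of rank one Lie groups}\label{rankone}

Let $G$ and $X$ be as in Theorem \ref{thmB}. Following \cite[Lemma 5.1]{Bow00}, we look for elements $g$ such that
\begin{equation}\label{star}\tag{$\ast$}
\max\bigl(d(o,gx),\,d(o,g^{-1}x)\bigr)>d(o,x)\qquad\text{for all }o,x\in X .
\end{equation}
If \eqref{star} holds for all non-trivial elements of a group $\Gamma$, then $\Gamma$ acts freely, and two points realizing the diameter of a finite subset of $X$ are extremal in it. So the action is diffuse. Identifying $\Gamma$ with an orbit, we see that $\Gamma$ is diffuse too.

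\subsection{Unipotent isometries}

We recall the half-space model of $X$ (see \cite{CDKR}, and \cite[(2.18)]{ADY} for the distance). Let $o\in X$ and let $N$ be a maximal unipotent subgroup of $G$. In exponential coordinates $N$ is an orthogonal sum $\mathfrak v\oplus\mathfrak z$ of Euclidean spaces, with product
\[
(U_0,Z_0)\cdot(U,Z)=\bigl(U_0+U,\ Z_0+Z+\tfrac12[U_0,U]\bigr).
\]
The Iwasawa decomposition identifies $X$ with $N\times\RR_{>0}$ in such a way that $N$ acts by left multiplication on the first factor and $o=(0,0,1)$. With the metric suitably scaled, the point $x=(U,Z,h)$ satisfies
\begin{equation}\label{dist}
4h\cosh^2\frac{d(o,x)}2=\Bigl(1+h+\frac{|U|^2}4\Bigr)^2+|Z|^2 .
\end{equation}
For real hyperbolic space one takes $\mathfrak v=0$.

\begin{lemma}\label{unip}
Every unipotent element $g\ne1$ of $G$ satisfies \eqref{star}.
\end{lemma}

\begin{proof}
Given $o$, choose $N$ containing $g$, and write $g=(U_0,Z_0)$ and $x=(U,Z,h)$. Then
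\[
g^{\pm1}x=\bigl(U\pm U_0,\ Z\pm(Z_0+\tfrac12[U_0,U]),\ h\bigr).
\]
These are two distinct points of height $h$ whose Euclidean midpoint is $x$. For fixed $h$, the right-hand side of \eqref{dist} is a strictly convex function of $(U,Z)$, and \eqref{star} follows.
\end{proof}

\subsection{Axial isometries}

The space $X$ is Gromov-hyperbolic. This means that there is $\delta>0$ with the following property \cite[III.H.1.17]{BH}: the points of $[x,y]$ and $[x,z]$ at distance $s$ from $x$ are at most $\delta$ apart whenever $2s\le d(x,y)+d(x,z)-d(y,z)$. The next lemma is a form of the argument of Delzant and Bowditch.

\begin{lemma}\label{axial}
Every isometry $g$ with translation length greater than $2\delta$ satisfies \eqref{star}.
\end{lemma}

\begin{proof}
Let $y$ be the midpoint of $[x,gx]$, so that $g^{-1}y$ is the midpoint of $[x,g^{-1}x]$, and let $s=d(x,y)$. If \eqref{star} fails for $o$ and $x$, then
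\[
2s\le d(x,g^{\pm1}x)+d(x,o)-d(o,g^{\pm1}x)
\]
for both signs. So $y$ and $g^{-1}y$ both lie within $\delta$ of the point of $[x,o]$ at distance $s$ from $x$, and $d(y,g^{-1}y)\le2\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

We use three standard facts.
\begin{enumerate}[(i)]
\item A geometrically finite group is finitely generated. It preserves a family of pairwise disjoint open horoballs, and acts cocompactly on the part of the convex hull of its limit set which lies outside them \cite{Bow95}.
\item A lattice in $G$ is geometrically finite \cite{Bow95}, and each of its parabolic elements has a unipotent power (see \cite{GR} or \cite[Chapter XIII]{Rag}).
\item A finitely generated subgroup of $\GL_m(\CC)$ is residually finite, and it has a subgroup of finite index in which no element has a root of unity other than $1$ as an eigenvalue (Malcev's theorem and \cite[Theorem 6.11]{Rag}).
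\end{enumerate}

By (ii) it suffices to treat the geometrically finite case. The axis of an axial element of $\Gamma$ lies in the convex hull of the limit set. It is not covered by the horoballs in (i), since it is connected and no horoball contains a complete geodesic. Hence every axial element is conjugate in $\Gamma$ to one whose axis meets a fixed compact set. As $\Gamma$ is discrete, the axial elements of translation length at most $2\delta$ form finitely many conjugacy classes.

By (iii) there is a subgroup $\Gamma'\le\Gamma$ of finite index which misses these classes and in which no element has a root of unity other than $1$ as an eigenvalue. Then $\Gamma'$ is torsion-free, so its non-trivial elements are parabolic or axial. The parabolic ones are unipotent by the hypothesis on eigenvalues, and the axial ones have translation length greater than $2\delta$. By Lemmas \ref{unip} and \ref{axial} they all satisfy \eqref{star}. Thus $\Gamma'$ is diffuse and acts diffusely on $X$. \qed

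\end{document}
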